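\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\icx}{\le_{\mathrm{icx}}}
\newcommand{\D}{\,\mathrm d}
\numberwithin{equation}{section}

\title{Economies of scale in power-of-$d$ load balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the supermarket model improves with every additional server. At fixed load per server, the queue length decreases in the increasing convex order as the system grows, at every time and in equilibrium. We deduce that merging systems of arbitrary sizes and loads never increases the mean number of jobs. For general job sizes, we show that joining the least loaded of $d$ random servers is no worse than an $M/G/d$ queue. We also show that the perfect matching is the worst regular graph for two-choice routing. The proofs combine supermodularity of a value function with an average over subsystems.
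\end{abstract}

\maketitle

\section{Introduction}

Large service systems are expected to be more efficient than small ones. For servers that share a central queue, this principle was made precise by Smith and Whitt \cite{SW}. Many large systems have no central queue, however. Instead, each job inspects $d$ randomly chosen servers and joins the least congested of them. This rule is well understood in the limit of infinitely many servers \cite{Mi,VDK}, but little is known about how two finite systems compare.

In this paper we ask whether the finite system improves monotonically with its size. Simulations and asymptotic expansions suggest that it does, but to our knowledge the question has remained open for every $d\ge2$. We answer it and two related questions. We prove:
\begin{itemize}
\item[(i)] monotonicity of the supermarket model in the number of servers, for all $d$, all loads and all times;
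\item[(ii)] convexity in the arrival rate, and hence a resource sharing theorem for systems with unequal sizes and loads;
\item[(iii)] for every job size distribution and every number of servers, domination of least-workload routing by the $M/G/d$ queue;
\item[(iv)] a sharp upper bound for two-choice routing on regular graphs.
\end{itemize}

The closest earlier results are of two kinds. Turner \cite{Tu} proved by coupling that the model improves as $d$ increases, with the number $n$ of servers fixed. The dependence on $n$ has been studied asymptotically: Luczak and McDiarmid \cite{LM} bounded the distance to the limit by $O(1/n)$, and Gast and Van Houdt \cite{GVH} computed the $1/n$ correction. These estimates do not compare a given $n$ with $n+1$.

\subsection*{The models}

The state of $n$ servers is a vector $x$ indexed by $[n]=\{1,\dots,n\}$. A \emph{sampling scheme} is a family of rates $\lambda_A\ge0$ indexed by the non-empty sets $A\subseteq[n]$. Jobs with candidate set $A$ arrive according to independent Poisson processes of rates $\lambda_A$. Each job joins a server $i\in A$ with minimal $x_i$, and ties are broken uniformly at random. Servers work in order of arrival. We consider two models.

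In the \emph{queue length model}, $x_i\in\N_0$ is the number of jobs at server $i$, and service times are independent exponentials of mean one. In the \emph{workload model}, $x_i\in\R_+$ is the remaining work at server $i$, which decreases at unit speed. Job sizes are independent copies of a positive random variable $S$ with $\E S<\infty$. Unless an initial state is specified, systems start empty.

In \emph{power-of-$d$ sampling}, jobs arrive at total rate $\lambda n$ and draw $d$ servers uniformly, either with or without replacement. The second convention requires $n\ge d$, and a comparison always uses the same convention on both sides. The queue length model with this scheme is the \emph{supermarket model}. We write $Q^{n,\lambda}_t$ for its queue length at a fixed server at time $t$. For $\lambda<1$, the value $t=\infty$ denotes equilibrium.

For non-negative random variables, $X\icx Y$ means that $\E\varphi(X)\le\E\varphi(Y)$ for every increasing convex $\varphi\colon\R_+\to\R_+$. The words increasing and decreasing are meant in the weak sense.

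\subsection*{Monotonicity in the number of servers}

Our main result is the following.

\begin{theorem}\label{thm:main}
Consider the supermarket model with any $d$ and either sampling convention. For $m\le n$ and $t\ge0$,
\[
Q^{n,\lambda}_t\icx Q^{m,\lambda}_t .
\]
If $\lambda<1$, the same inequality holds for the equilibrium queue lengths and for the equilibrium waiting times.
\end{theorem}

For $d\ge2$ it is known that $\P(Q^{n,\lambda}_\infty\ge j)\to\lambda^{(d^j-1)/(d-1)}$ \cite{Mi,VDK}. Theorem \ref{thm:main} gives uniform integrability and makes the convergence of the tail sums monotone: for $k\in\N_0$,
\[
\E\big(Q^{n,\lambda}_\infty-k\big)^+\;\downarrow\;\sum_{j>k}\lambda^{(d^j-1)/(d-1)}
\qquad\text{as }n\to\infty .
\]
In particular, a computation for one small system gives a rigorous bound for all larger ones.

The next theorem is the counterpart of \cite{SW} for randomised routing.

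\begin{theorem}\label{thm:merge}
Let $\varphi\colon\R_+\to\R_+$ be increasing and convex, and let $t\ge0$. Then $\lambda\mapsto\E\varphi(Q^{n,\lambda}_t)$ is convex. If $n=\sum_jn_j$ and $n\lambda=\sum_jn_j\lambda_j$, then
\[
n\,\E\varphi\big(Q^{n,\lambda}_t\big)\le\sum_jn_j\,\E\varphi\big(Q^{n_j,\lambda_j}_t\big).
\]
Both statements hold for $t=\infty$ when the arrival rates per server are less than one.
\end{theorem}

\subsection*{General job sizes and graph constraints}

The workload model with power-of-$d$ sampling is equivalent to replicating each job $d$ times and cancelling the other copies when one starts service \cite{ABV}. Its many-server limit is studied in \cite{BLP,HVH}. An alternative design divides the servers into fixed groups of size $d$ and sends each job to a random group; see \cite{JSW}. Each group is then an $M/G/d$ queue. We show that fixed groups are never better.

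\begin{theorem}\label{thm:work}
Let $\lambda\E S<1$ and $n\ge d$. Let $W^n$ be the equilibrium waiting time in the workload model with power-of-$d$ sampling without replacement. Then $W^n\icx W^d$, where $W^d$ is the equilibrium waiting time of the $M/G/d$ queue with arrival rate $\lambda d$.
\end{theorem}

For $d=2$, the admissible pairs of servers may be restricted to the edges of a graph. The effect of such constraints in finite systems has been studied by simulation and approximation \cite{Ga,Tu}. Cardinaels, Borst and van Leeuwaarden \cite{CBL} point out the lack of rigorous comparisons, and obtain some for a product-form redundancy model with four servers or in light traffic. Theorem \ref{thm:merge} covers disjoint unions of complete graphs. We also identify the worst regular graph.

By a \emph{regular weighted graph} we mean weights $w_{ij}=w_{ji}\ge0$, $i\ne j$, such that $\sum_{j\ne i}w_{ij}=1$ for every $i$. The associated scheme is $\lambda_{\{i,j\}}=2\lambda w_{ij}$.

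\begin{theorem}\label{thm:graph}
Compare a regular weighted graph with a single edge, at the same value of $\lambda$.
\begin{itemize}
\item[(i)] In the queue length model, the queue length at a uniformly chosen server of the graph is smaller in the order $\icx$. This holds at every time and, if $\lambda<1$, in equilibrium.
\item[(ii)] In the workload model with $\lambda\E S<1$, the equilibrium waiting time on the graph is smaller in the order $\icx$.
\end{itemize}
Perfect matchings attain both bounds.
\end{theorem}

\subsection*{Supermodularity and averaging over subsystems}

Rather than couple systems of different sizes, we evaluate the value function of the small system on subsets of the servers of the large one, and we average. This resembles the proof that Bernstein polynomials of a convex function decrease with their degree \cite{CD}. The discrepancy between the two dynamics is then a covariance. It pairs the arrival rate to a server with the cost of an arrival there. The rate increases with the congestion at the other servers, and so does the cost, provided that the value function is supermodular.

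We prove supermodularity by backward induction. This technique is classical in the control of queues \cite{Ha,Ko}. Our treatment of service, by composition with monotone maps, is also the induction step used for optimal couplings in \cite[Section~3.1]{BKR}. The inequality which expresses that greedy routing is optimal, and its proof by interchanging jobs, go back to \cite{Wi} for queue lengths and to \cite{Fo,Da} for workloads.

\subsection*{Structure of the article}

Section \ref{sec:prelim} reduces our comparisons to supermodularity. Section \ref{sec:super} establishes this property and proves Theorems \ref{thm:main} and \ref{thm:merge}. Theorems \ref{thm:work} and \ref{thm:graph} are proved in Section \ref{sec:general}, and Section \ref{sec:examples} contains examples. The appendix proves a perturbation formula.

\section{Preliminary results on value functions and subsystems}\label{sec:prelim}

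Every increasing convex function on $\R_+$ is a constant plus an integral of the functions $(\cdot-a)^+$, $a\ge0$, against a positive measure. It is therefore enough to prove our results for $\varphi=(\cdot-a)^+$, and we fix such a function.

\subsection{Value functions}

To treat both models together, we set
\[
\begin{array}{lllll}
\mathbb X=\N_0, & S\equiv1, & g=0, & f(x)=\sum_i\varphi(x_i) & \text{(queue length model)},\\[2pt]
\mathbb X=\R_+, & S\text{ the job size}, & g=\varphi, & f=0 & \text{(workload model)}.
\end{array}
\]
A job that joins server $i$ in state $x$ pays $g(x_i)$ and moves the state to $x+Se_i$, where $e_i$ is the $i$th unit vector. The \emph{value function} $u_t(x)$ is the expectation, from the initial state $x$, of the payments made up to time $t$ plus $f$ evaluated at the state at time $t$. It has at most linear growth in $x$, locally uniformly in $t$.

Let $F_t$ be the transition semigroup without arrivals. Under it, the coordinates evolve independently. For $i\in A$, the probability that a job with candidate set $A$ joins server $i$ is
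\[
p_i^A(x)=\frac{\mathbf 1\{x_i=\min_{a\in A}x_a\}}{\#\{j\in A\colon x_j=\min_{a\in A}x_a\}} .
\]
This is increasing in $x_j$ for every $j\ne i$. So is the arrival rate $r_i(x)=\sum_{A\ni i}\lambda_Ap_i^A(x)$ to server $i$. Define
\[
J_iu(x)=g(x_i)+\E u(x+Se_i),\qquad \Delta_iu=J_iu-u,\qquad T_Au=\sum_{i\in A}p_i^AJ_iu,
\]
and
\begin{equation}\label{eq:G}
Gu=\sum_A\lambda_A(T_Au-u)=\sum_ir_i\,\Delta_iu .
\end{equation}
We call a scheme \emph{symmetric} if $\lambda_A$ depends only on $|A|$. Its value function is then invariant under permutations of the coordinates.

A function $u$ on $\mathbb X^m$ is \emph{supermodular} if, for all $x$, all $i\ne j$ and all $\alpha,\beta\in\mathbb X$,
\begin{equation}\label{eq:sm}
u(x+\alpha e_i+\beta e_j)+u(x)-u(x+\alpha e_i)-u(x+\beta e_j)\ge0 .
\end{equation}
In this case $\Delta_iu$ is increasing in $x_j$ for every $j\ne i$.

\begin{remark}[synchronous coupling]\label{rem:sync}
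The queue length model is monotone in its initial state and in its arrival rates. To see this, run two copies with the same arrivals and service clocks, and break ties in both by a common random priority order. Suppose that $x\le y$, and that a job joins $a$ in state $x$ and $b\ne a$ in state $y$. The order can only be lost if $x_a=y_a$. But then $y_a=x_a\le x_b\le y_b\le y_a$. Thus $a$ and $b$ are minimisers in both states, which contradicts the common priority order. Departures, and extra arrivals to the upper copy, also preserve the order. In particular, a system started empty increases stochastically in time.
\end{remark}

\subsection{Comparison with an average of subsystems}

Consider a symmetric scheme on $m$ servers and an arbitrary scheme on $n\ge m$ servers. We mark objects belonging to the second system with a hat, and write $\hat P_t$ for its transition semigroup.

\begin{definition}[fractional cover]
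A \emph{fractional cover} is a family of weights $w_B\ge0$, indexed by the $m$-element sets $B\subseteq[n]$, such that $\sum_{B\ni i}w_B=1$ for every $i\in[n]$. For a symmetric function $u$ on $\mathbb X^m$, we set
\[
\Gamma u(x)=\sum_Bw_B\,u(x_B),\qquad x\in\mathbb X^n,
\]
where $x_B=(x_i)_{i\in B}$.
\end{definition}

Summing over $i$ gives $\sum_Bw_B=n/m$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:duhamel}
For every fractional cover and every $t\ge0$,
\[
\hat u_t-\Gamma u_t=\int_0^t\hat P_{t-s}\big(\hat G\Gamma u_s-\Gamma Gu_s\big)\D s .
\]
\end{lemma}

For each $i$, let $\mathcal B_i$ be the random set which equals $B\ni i$ with probability $w_B$. In the expressions $r_i(x_B)$ and $\Delta_iu(x_B)$, the servers of the small system are labelled by the elements of $B$.

\begin{proposition}\label{prop:compare}
Suppose that $u_s$ is supermodular for every $s$. Suppose also that, for all $i\in[n]$ and $x\in\mathbb X^n$,
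\begin{itemize}
\item[(a)] $\hat r_i(x)=\E\,r_i(x_{\mathcal B_i})$;
\item[(b)] any two symmetric increasing functions of $x_{\mathcal B_i\setminus\{i\}}$ have non-negative covariance.
\end{itemize}
Then $\hat u_t\le\Gamma u_t$. In particular, $\hat u_t(0)/n\le u_t(0)/m$.
\end{proposition}

\begin{proof}
Write $u=u_s$. The weights of the sets containing $i$ sum to one, so $\Delta_i\Gamma u(x)=\E\,\Delta_iu(x_{\mathcal B_i})$. By \eqref{eq:G} and (a),
\[
\hat G\Gamma u(x)=\sum_i\E\big[r_i(x_{\mathcal B_i})\big]\,\E\big[\Delta_iu(x_{\mathcal B_i})\big].
\]
On the other hand,
\[
\Gamma Gu(x)=\sum_Bw_B\sum_{i\in B}r_i(x_B)\Delta_iu(x_B)=\sum_i\E\big[r_i(x_{\mathcal B_i})\,\Delta_iu(x_{\mathcal B_i})\big].
\]
Hence
\[
\hat G\Gamma u(x)-\Gamma Gu(x)=-\sum_i\Cov\big(r_i(x_{\mathcal B_i}),\,\Delta_iu(x_{\mathcal B_i})\big).
\]
For fixed $x_i$, both $r_i$ and $\Delta_iu$ are symmetric increasing functions of the other $m-1$ coordinates. By (b), each covariance is non-negative, and Lemma \ref{lem:duhamel} completes the proof.
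\end{proof}

\begin{lemma}\label{lem:assoc}
Condition \textup{(b)} holds for the uniform cover $w_B=\binom{n-1}{m-1}^{-1}$. If $m=2$, it holds for every fractional cover.
\end{lemma}

\begin{proof}
For $m=1$ there is nothing to prove. For $m=2$, two increasing functions of one real random variable have non-negative covariance.

For the uniform cover, arrange the coordinates other than $x_i$ as $y_1\le\dots\le y_{n-1}$. The set $\mathcal B_i\setminus\{i\}$ corresponds to a uniformly chosen tuple $1\le b_1<\dots<b_{m-1}\le n-1$. These tuples are closed under componentwise maxima and minima, so they form a finite distributive lattice. If $h$ is increasing, then $b\mapsto h(y_{b_1},\dots,y_{b_{m-1}})$ is increasing on this lattice. By the FKG inequality \cite{FKG}, increasing functions on a finite distributive lattice are non-negatively correlated under the uniform measure.
\end{proof}

\section{The supermarket model: Supermodularity and monotonicity}\label{sec:super}

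It remains to prove that the value function is supermodular. The difficulty is that an arrival acts as a minimum of several supermodular functions, and such a minimum need not be supermodular. We use the fact that the minimiser is determined by the order of the coordinates.

\subsection{Admissible functions}

\begin{definition}[admissibility]
A continuous function $u$ on $\mathbb X^m$ with at most linear growth is \emph{admissible} if it is symmetric, increasing and supermodular, and
\begin{equation}\label{eq:greedy}
J_iu(x)\le J_ju(x)\qquad\text{whenever }x_i\le x_j .
\end{equation}
\end{definition}

For symmetric $u$, condition \eqref{eq:greedy} is automatic when $x_i=x_j$. For admissible $u$, we have
\begin{equation}\label{eq:min}
T_Au(x)=\min_{a\in A}J_au(x),
\end{equation}
and the minimum is attained by every $a\in A$ that minimises $x_a$.

In the queue length model, an admissible function also satisfies
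\begin{equation}\label{eq:two}
u(x+2e_i)\le u(x+2e_j)\qquad\text{whenever }x_i<x_j .
\end{equation}
Indeed, \eqref{eq:greedy} at $x+e_i$ and at $x+e_j$ shows that $u(x+e_i+e_j)$ lies between the two sides.

\begin{lemma}[arrivals]\label{lem:arrival}
If $u$ is admissible, then $T_Au$ is increasing and supermodular for every $A$. In the queue length model, if $u$ is also convex in each coordinate, then so is $T_Au$.
\end{lemma}

\begin{proof}
Each $J_au$ is increasing and supermodular. By \eqref{eq:min}, $T_Au$ is increasing.

Fix $i\ne j$, fix the other coordinates, and consider a rectangle in the $(x_i,x_j)$-plane. Let $c=\min\{x_a\colon a\in A\setminus\{i,j\}\}$, with $\min\emptyset=\infty$. Cut both axes at $c$ and at all four endpoints of the sides of the rectangle. The left-hand side of \eqref{eq:sm} is additive over the resulting cells, so it suffices to treat one cell.

The two sides of a cell are intervals which either coincide or have disjoint interiors, and each lies on one side of $c$. There are thus two possibilities. Either a single index $a\in A$ minimises $x_a$ throughout the cell, or $i,j\in A$ and the cell is a square $[s,s']^2$ with $s'\le c$. In the second case, $a=i$ is a minimiser at $(s,s)$ and at $(s',s')$. In both cases there is therefore an index $a$ such that $T_Au=J_au$ at the lowest and highest corners. By \eqref{eq:min}, $T_Au\le J_au$ at the other two corners. So \eqref{eq:sm} for $J_au$ implies \eqref{eq:sm} for $T_Au$.

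For convexity, let $x_i$ take the values $s$, $s+1$, $s+2$, with the other coordinates fixed. If one index $a\in A$ is a minimiser at all three points, we use the convexity of $J_au$. Otherwise $i\in A$, and the smallest other coordinate in $A$ is $x_a=s+1$. Let $y$ be the middle point, so that $y_i=y_a$. The three values of $T_Au$ are
\[
u(y),\qquad u(y+e_i)=u(y+e_a),\qquad u(y+e_i+e_a).
\]
Their second difference is non-negative by \eqref{eq:sm}.
\end{proof}

\begin{lemma}[service]\label{lem:service}
If $u$ is admissible, then so is $F_tu$. In the queue length model, if $u$ is also convex in each coordinate, then so is $F_tu$.
\end{lemma}

\begin{proof}
In the workload model, $F_tu(x)=u((x-t\mathbf 1)^+)$. In the queue length model, $F_t$ is a Poisson mixture of the powers of the operator
\[
Ku(x)=\frac1m\sum_{l=1}^mu\big((x-e_l)^+\big).
\]
Both operations preserve symmetry. Composition with an increasing map of each coordinate preserves monotonicity and supermodularity. The map $z\mapsto(z-1)^+$ is convex, so $K$ preserves the coordinatewise convexity of increasing functions. It remains to check \eqref{eq:greedy} when $x_i<x_j$.

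\emph{Queue length model.} We compare $Ku(x+e_i)$ with $Ku(x+e_j)$. The terms with $l\notin\{i,j\}$ are ordered by \eqref{eq:greedy}, and each sum contains a term $u(x)$. We are left to show that
\[
u(x+e_i-e_j)\le u\big((x-e_i)^++e_j\big).
\]
If $x_i\ge1$, this is \eqref{eq:two} at $x-e_i-e_j$. If $x_i=0$, then \eqref{eq:greedy} at $x-e_j$ and monotonicity give $u(x+e_i-e_j)\le u(x)\le u(x+e_j)$.

\emph{Workload model.} Let $y=(x-t\mathbf 1)^+$. Suppose first that $x_j\ge t$. Then
\[
(x+Se_j-t\mathbf 1)^+=y+Se_j,\qquad (x+Se_i-t\mathbf 1)^+\le y+Se_i .
\]
By monotonicity and \eqref{eq:greedy} at $y$,
\[
J_iF_tu(x)-J_jF_tu(x)\le\big(g(y_j)-g(y_i)\big)-\big(g(x_j)-g(x_i)\big).
\]
The right-hand side is non-positive, because $g$ is increasing and convex, $y_i\le x_i$, and $0\le y_j-y_i\le x_j-x_i$.

If $x_j<t$, then $y_i=y_j=0$. We have $(x_i+S-t)^+\le(x_j+S-t)^+$ and $g(x_i)\le g(x_j)$. The inequality then follows from the symmetry and monotonicity of $u$.
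\end{proof}

\begin{proposition}\label{prop:admissible}
The value function $u_t$ is admissible for every $t$ in each of the following cases:
\begin{itemize}
\item[(i)] the queue length model with any symmetric scheme;
\item[(ii)] the workload model in which every job has candidate set $[m]$.
\end{itemize}
In case \textup{(i)}, $u_t$ is also convex in each coordinate.
\end{proposition}

\begin{proof}
Let $T=\sum_A\lambda_AT_A/\sum_A\lambda_A$. Conditioning on the arrival times expresses $u_t$ as an average of functions of the form
\[
F_{t_0}TF_{t_1}T\cdots TF_{t_N}f,
\]
where $N$ is Poisson. The function $f$ is admissible and convex in each coordinate. We show that $T$ preserves admissibility. By \eqref{eq:min}, the displayed function is then Lipschitz in each coordinate with constant at most $N+1$, so all the required properties pass to the average. Since $Tu$ is symmetric, Lemmas \ref{lem:arrival} and \ref{lem:service} leave only \eqref{eq:greedy} to be verified for $Tu$.

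Let $u$ be admissible and let $x_i<x_j$. Write $A'$ for the image of $A$ under the transposition of $i$ and $j$. Since $\lambda_{A'}=\lambda_A$, it suffices to prove that
\begin{equation}\label{eq:swap}
J_iT_{A'}u(x)\le J_jT_Au(x).
\end{equation}
The operators $J_a$ commute, because job sizes are independent and identically distributed. By \eqref{eq:min}, the left-hand side of \eqref{eq:swap} is at most $J_iJ_bu(x)$ for every $b\in A'$.

Suppose first that some $a\in A\setminus\{j\}$ minimises $x_a$ over $A$. It remains a minimiser at $x+Se_j$, so the right-hand side of \eqref{eq:swap} equals $J_jJ_au(x)$. If $a=i$, we take $b=j$ and use $J_iJ_j=J_jJ_i$. If $a\ne i$, we take $b=a$. Then \eqref{eq:greedy} at $x+Se_a$ gives
\[
J_iJ_au(x)=J_aJ_iu(x)\le J_aJ_ju(x)=J_jJ_au(x).
\]
Since $x_i<x_j$, this covers $A=[m]$, and so proves (ii).

In the remaining case, $j$ is the unique minimiser in $A$. In the queue length model it is still a minimiser at $x+e_j$, so the right-hand side of \eqref{eq:swap} equals $u(x+2e_j)$. We take $b=i$ and apply \eqref{eq:two}.
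\end{proof}

\subsection{Adding servers}

To include sampling with replacement, we allow a random sample size $M\in\{1,\dots,n\}$. Consider the symmetric scheme
\begin{equation}\label{eq:scheme}
\lambda_A=\lambda n\,\P(M=|A|)\binom{n}{|A|}^{-1}.
\end{equation}
In the queue length model, let $c_t(n,M)=u_t(0)/n$. This is the expectation of $\varphi$ of the queue length at a fixed server.

\begin{lemma}\label{lem:sizes}
\begin{itemize}
\item[(i)] If $M\le m\le n$, then $c_t(n,M)\le c_t(m,M)$.
\item[(ii)] If $M'$ is stochastically larger than $M$, then $c_t(n,M')\le c_t(n,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Under \eqref{eq:scheme}, the arrival rate to server $i$ is
\[
\lambda\sum_kk\,\P(M=k)\binom{n-1}{k-1}^{-1}\sum_{A\ni i,\ |A|=k}p_i^A(x).
\]
Choose an $m$-element set $B\ni i$ uniformly, and then a $k$-element set $A$ with $i\in A\subseteq B$ uniformly. Then $A$ is uniform among the $k$-element subsets of $[n]$ that contain $i$. Thus condition (a) of Proposition \ref{prop:compare} holds for the uniform cover. Condition (b) is Lemma \ref{lem:assoc}, and supermodularity is Proposition \ref{prop:admissible}. This proves (i).

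For (ii), apply Lemma \ref{lem:duhamel} with $m=n$, so that $\Gamma$ is the identity, and let the hatted system use $M'$. The two random candidate sets can be coupled so that $A\subseteq\hat A$. By \eqref{eq:min},
\[
\hat Gu_s-Gu_s=\lambda n\,\E\big[T_{\hat A}u_s-T_Au_s\big]\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Without replacement, we apply Lemma \ref{lem:sizes}(i) with $M=d$.

With replacement, the scheme is \eqref{eq:scheme} with $M=M_n$, the number of distinct values among $d$ uniform draws from $[n]$. When $k$ distinct values have been drawn, the next draw is new with probability $1-k/n$. This increases with $n$, so coupling the draws one at a time gives $M_m\le M_n$. Therefore
\[
c_t(n,M_n)\le c_t(n,M_m)\le c_t(m,M_m).
\]

Now let $\lambda<1$. Lemma \ref{lem:sizes}(ii) with $M=1$ bounds the mean queue length, uniformly in time, by that of an $M/M/1$ queue. The irreducible chain is therefore positive recurrent. By Remark \ref{rem:sync}, $\E\varphi(Q_t^{n,\lambda})$ increases to $\E\varphi(Q_\infty^{n,\lambda})$, so the inequality holds in equilibrium.

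Finally, let $L^n$ be the number of jobs that an equilibrium arrival finds at the server it joins. Balancing the transitions between levels $k$ and $k+1$ gives $\lambda\P(L^n=k)=\P(Q^{n,\lambda}_\infty=k+1)$. Hence
\[
\E(L^n-a)^+=\lambda^{-1}\E\big(Q^{n,\lambda}_\infty-1-a\big)^+,\qquad a\ge0,
\]
and so $L^n\icx L^m$. Given $L^n=k$, the waiting time is a sum $\xi_1+\dots+\xi_k$ of independent exponentials of mean one. The sequence $k\mapsto\E\varphi(\xi_1+\dots+\xi_k)$ is increasing and convex, which proves the claim for waiting times.
\end{proof}

\subsection{Merging systems with different loads}

\begin{proof}[Proof of Theorem \ref{thm:merge}]
Fix $n$, and indicate the arrival rate per server by a superscript, so that $G^\lambda=\lambda G^1$. Lemma \ref{lem:duhamel} with $m=n$ gives
\[
u_t^{\lambda'}-u_t^\lambda=(\lambda'-\lambda)\int_0^tP^{\lambda'}_{t-s}h_s\D s,
\qquad
h_s=G^1u^\lambda_s=n\,\E\Big[\min_{a\in A}\Delta_au_s^\lambda\Big],
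\]
where $A$ is the random candidate set. By Proposition \ref{prop:admissible}, $u_s^\lambda$ is supermodular and convex in each coordinate. Each $\Delta_au_s^\lambda$ is therefore increasing in every coordinate, and so is $h_s$. By Remark \ref{rem:sync}, $(\lambda'-\lambda)(P^{\lambda'}_{t-s}h_s-P^\lambda_{t-s}h_s)\ge0$. Thus, for all $\lambda'$,
\[
u_t^{\lambda'}(0)\ge u_t^\lambda(0)+(\lambda'-\lambda)\int_0^tP^\lambda_{t-s}h_s(0)\D s .
\]
The function $\lambda\mapsto u_t^\lambda(0)=n\E\varphi(Q_t^{n,\lambda})$ has a supporting line at every point, and so it is convex. Jensen's inequality and Theorem \ref{thm:main} now give
\[
n\,\E\varphi\big(Q^{n,\lambda}_t\big)\le\sum_jn_j\,\E\varphi\big(Q^{n,\lambda_j}_t\big)\le\sum_jn_j\,\E\varphi\big(Q^{n_j,\lambda_j}_t\big).
\]
The equilibrium statements follow by letting $t\uparrow\infty$.
\end{proof}

\section{On general job sizes and graph constraints}\label{sec:general}

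In the workload model, let $W_s$ be the waiting time of a job arriving at time $s$. If the total arrival rate is $\lambda n$, the compensation formula for Poisson processes gives
\begin{equation}\label{eq:wait}
\frac{u_t(0)}{n}=\lambda\int_0^t\E\varphi(W_s)\D s .
\end{equation}

We use two known facts to pass to equilibrium. First, $d$ servers with the single candidate set $[d]$ form the first-come first-served $M/G/d$ queue. Started empty, its waiting time is stochastically smaller than its equilibrium waiting time \cite{KW}. Second, the workload model is positive Harris recurrent if
\begin{equation}\label{eq:stable}
\E S\sum_{A\subseteq U}\lambda_A<|U|\qquad\text{for every non-empty }U\subseteq[n];
\end{equation}
see \cite{FC}. In that case the process regenerates at the empty state, where it spends an exponential time, so $W_s$ converges in law to the equilibrium waiting time.

In Theorems \ref{thm:work} and \ref{thm:graph}, every candidate set has $d$ elements and $\sum_{A\ni i}\lambda_A=\lambda d$ for each $i$. Hence $\sum_{A\subseteq U}\lambda_A\le\lambda|U|$, and \eqref{eq:stable} follows from $\lambda\E S<1$.

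\begin{proof}[Proof of Theorem \ref{thm:work}]
Take $m=d$ and the uniform cover, and let the small system be the $M/G/d$ queue. Its value function is supermodular by Proposition \ref{prop:admissible}(ii). Its rates are $r_i(x_B)=\lambda d\,p_i^B(x)$, while
\[
\hat r_i(x)=\lambda d\binom{n-1}{d-1}^{-1}\sum_{B\ni i,\ |B|=d}p_i^B(x).
\]
Thus (a) holds, and (b) is Lemma \ref{lem:assoc}. By Proposition \ref{prop:compare} and \eqref{eq:wait},
\begin{equation}\label{eq:cesaro}
\frac1t\int_0^t\E\varphi(\hat W_s)\D s\le\frac1t\int_0^t\E\varphi(W_s)\D s\le\E\varphi(W^d).
\end{equation}
Since $\hat W_s$ converges in law to $W^n$ and $\varphi\ge0$ is continuous, $\liminf_{s\to\infty}\E\varphi(\hat W_s)\ge\E\varphi(W^n)$. Letting $t\to\infty$ in \eqref{eq:cesaro} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The weights $w_{\{i,j\}}=w_{ij}$ form a fractional cover with $m=2$. Let the small system be a single edge with arrival rate $2\lambda$. In both models its value function is supermodular, by Proposition \ref{prop:admissible}. Condition (a) is the identity
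\[
\hat r_i(x)=\sum_{j\ne i}w_{ij}\cdot2\lambda\,p_i^{\{i,j\}}(x),
\]
and (b) is Lemma \ref{lem:assoc}. Hence $\hat u_t(0)/n\le u_t(0)/2$.

This is (i) for finite $t$. For $\lambda<1$ it bounds the mean queue lengths uniformly in time, and we pass to equilibrium as in the proof of Theorem \ref{thm:main}. Statement (ii) follows as in \eqref{eq:cesaro}. A perfect matching consists of independent copies of the single edge, and so gives equality.
\end{proof}

\begin{remark}[scope of the results]
In the workload model, we compare every $n$ with $n=d$, but we do not prove monotonicity between arbitrary values of $n$. The last case in the proof of Proposition \ref{prop:admissible} uses the fact that a unique shortest queue is still a shortest queue after one arrival, and this fails for workloads. We also do not extend Theorem \ref{thm:graph} to all regular hypergraphs, since condition (b) can fail when $m\ge3$.
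\end{remark}

\section{Examples}\label{sec:examples}

We first show that the order $\icx$ in Theorem \ref{thm:main} cannot be replaced by the usual stochastic order.

\begin{example}[failure of stochastic dominance]
Take $d=2$ with replacement, write $Q_t=Q_t^{n,\lambda}$, and let $b_t$ be the fraction of busy servers. A job joins an idle server with probability $1-b_t^2$, so
\[
\frac{\mathrm d}{\mathrm dt}\P(Q_t\ge1)=\lambda\big(1-\E b_t^2\big)-\P(Q_t=1).
\]
As $t\downarrow0$, we have $\E b_t^2=\lambda t/n+O(t^2)$ and $\P(Q_t=1)=\lambda t+O(t^2)$. Therefore
\[
\P(Q^{n,\lambda}_t\ge1)=\lambda t-\Big(\lambda+\frac{\lambda^2}{n}\Big)\frac{t^2}2+O(t^3).
\]
For small $t$, this probability is strictly larger with $n+1$ servers than with $n$. The larger system gains by keeping more of its servers busy.
\end{example}

Theorems \ref{thm:work} and \ref{thm:graph} transfer classical formulas for multi-server queues to systems of any size.

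\begin{example}[exponential job sizes on a graph]
Let $S$ be exponential with mean one. The $M/M/2$ queue with load $\lambda<1$ has mean waiting time $\lambda^2/(1-\lambda^2)$. Least-workload routing on any regular weighted graph therefore satisfies
\[
\E W\le\frac{\lambda^2}{1-\lambda^2},
\]
with equality for a perfect matching. Purely random routing gives $\lambda/(1-\lambda)$. A second choice thus reduces the mean wait by a factor of at least $1+1/\lambda$, whatever the regular graph.
\end{example}

\begin{example}[constant job sizes]
Let $S\equiv1$ and $\lambda<1$. The $M/D/d$ queue can assign jobs to its servers cyclically without changing their waiting times. Each server is then a single-server queue whose interarrival times have mean $1/\lambda$ and variance $1/(d\lambda^2)$. Kingman's inequality \cite{Ki} bounds the mean wait in such a queue by $\lambda\sigma^2/(2(1-\lambda))$, where $\sigma^2$ is the sum of the interarrival and service variances. By Theorem \ref{thm:work},
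\[
\E W^n\le\frac1{2d\lambda(1-\lambda)}\qquad\text{for all }n\ge d .
\]
\end{example}

\appendix

\section{A perturbation formula}

\begin{proof}[Proof of Lemma \ref{lem:duhamel}]
Let $\kappa$ exceed the total arrival rate of both systems. We generate each system from a Poisson process of rate $\kappa$. An event is an arrival with candidate set $A$ with probability $\lambda_A/\kappa$, and otherwise has no effect. Conditioning on the first event gives
\[
u_t=e^{-\kappa t}F_tf+\int_0^te^{-\kappa(t-s)}F_{t-s}\big(\kappa u_s+Gu_s\big)\D s,
\]
and the same identity holds with hats.

Without arrivals the coordinates evolve independently, so $\Gamma F_t=\hat F_t\Gamma$. The definition of a fractional cover gives $\Gamma f=\hat f$. Put
\[
v_t=\hat u_t-\Gamma u_t,\qquad R_s=\hat G\Gamma u_s-\Gamma Gu_s,
\]
and let $\hat H$ be the transition kernel of one event in the large system. The terms involving $g$ cancel in $\hat G\hat u_s-\hat G\Gamma u_s$, which therefore equals $\kappa(\hat Hv_s-v_s)$. We apply $\Gamma$ to the identity for $u_t$ and subtract it from the identity for $\hat u_t$. This gives
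\[
v_t=\int_0^te^{-\kappa(t-s)}\hat F_{t-s}\big(\kappa\hat Hv_s+R_s\big)\D s .
\]

Iterate this equation $N$ times. The functions $v_s$ and $R_s$ have at most linear growth, uniformly for $s\le t$. The term that still contains $v$ is thus bounded at $x$ by
\[
C\big(1+|x|+N\,\E S\big)\,\P\big(\mathrm{Poisson}(\kappa t)\ge N\big),
\]
which tends to zero. The terms containing $R$ are the expansion of $\int_0^t\hat P_{t-s}R_s\D s$ according to the number of events in the time interval of length $t-s$. This series converges absolutely by the same estimate.
\end{proof}

\end{document}
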